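\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\tfo}{\widetilde{\mathfrak{o}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\lra}{\longrightarrow}
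\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}

\title[Tautological bundles and secant varieties]{Symmetric powers of tautological bundles and secant varieties:\\ the sharp bound of ten points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a sufficiently positive line bundle on a smooth projective complex variety of any dimension, we determine the cohomology of all symmetric powers of the tautological bundle on a resolution of the smoothable component of the Hilbert scheme of $k\leq 10$ points. The answer is given by the Hilbert polynomials of secant varieties, which we prove to be projectively normal. This extends a theorem of Choi and Park for $k\leq 3$. The bound is optimal in every dimension at least six: for $k\geq 11$, the $k$-secant variety is not normal and the formula fails.
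\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a smooth projective complex variety $X$ of dimension $n$ and a line bundle $L$ on it. Let $X^{[k]}_{\sm}$ be the closure of the locus of reduced subschemes in the Hilbert scheme $X^{[k]}$ of $k$ points, and let $\tX^{[k]}\to X^{[k]}_{\sm}$ be a resolution of singularities. We write $E_{k,L}$ both for the tautological bundle of $L$ and for its pullback to $\tX^{[k]}$. The groups $H^i(\tX^{[k]},S^\ell E_{k,L})$ do not depend on the resolution. They agree with $H^i(X^{[k]},S^\ell E_{k,L})$ whenever $X^{[k]}$ has rational singularities, for instance if $n\leq2$, if $k\leq 3$, or if $n=3$ and $k\leq 6$ (see \cite{Hu}).

For $k=2,3$ and $L$ sufficiently positive, Choi and Park \cite[Theorem 1.1]{CP1} expressed these groups through the \emph{$k$-secant varieties}
$$
\sigma_k=\sigma_k(X,L):=\overline{\bigcup_{x_1,\ldots,x_k\in X}\langle x_1,\ldots,x_k\rangle}\subseteq \bP H^0(X,L),
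$$
also denoted by $\Sigma_{k-1}$. These are the values of $k\geq 2$ for which $X^{[k]}$ is smooth in all dimensions. In this paper, we find the exact range of $k$ in which their description holds in all dimensions. Put $U_+:=\bigoplus_{i>0}H^i(X,\cO_X)$. Let $S^jU_+$ be its $j$-th symmetric power in the graded sense, so that classes of odd degree anticommute, and let $(S^jU_+)^i$ be the part of cohomological degree $i$. A statement holds for \emph{sufficiently positive} $L$ if there is a line bundle $L_0$, depending only on $X$ and $k$, such that it holds whenever $L\otimes L_0^{-1}$ is nef.

\begin{thm}\label{thm:main1}
Let $k\leq 10$, and let $L$ be sufficiently positive. Then the following hold:
\begin{enumerate}
\item For all $\ell\geq 1$ and $i\geq 0$,
$$
H^i(\tX^{[k]},S^\ell E_{k,L})\cong\bigoplus_{j=0}^{k-1}(S^jU_+)^i\otimes H^0(\sigma_{k-j},\cO_{\sigma_{k-j}}(\ell)).
$$
\item The variety $\sigma_k\subseteq\bP H^0(X,L)$ is projectively normal, and $H^i(\sigma_k,\cO_{\sigma_k}(\ell))=0$ for $i>0$ and $\ell\geq 1$.
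\end{enumerate}
\end{thm}

By (2), the spaces $H^0(\sigma_{k-j},\cO_{\sigma_{k-j}}(\ell))$ in (1) have dimensions given by Hilbert polynomials. Since $H^*(X^{[2]},\cO_{X^{[2]}})=\C\oplus U_+\oplus S^2U_+$, the cases $k=2,3$ of (1) are the theorem of Choi and Park. For curves, (1) holds for every $k$ by Ein, Niu and Park \cite[Theorem 4.2]{ENP2}. Part (2) was known when $n\leq 2$ or $k\leq 3$ by Choi, Lacini, Park and Sheridan \cite{CLPS}, following \cite{Ullery, CS, ENP1}; see \cite{CP2} for effective versions. All of these results concern smooth Hilbert schemes, while $X^{[k]}$ is singular for $n\geq3$ and $k\geq 4$.

We also compute the higher direct images of the structure sheaf under a resolution of $\sigma_k$; see \eqref{eq:direct}. In particular, for $2\leq k\leq 10$, the variety $\sigma_k$ has rational singularities if and only if $U_+=0$. This applies to Veronese embeddings of large degree.

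It was suggested in \cite{CLPS} that $\sigma_k$ should fail to be normal when $n$ and $k$ are both large. Our second theorem shows that this happens as soon as $k=11$.

\begin{thm}\label{thm:main2}
Let $n\geq 6$ and $k\geq 11$, and let $L$ be sufficiently positive. Then $\sigma_k$ is not normal, and
$$
h^0(\tX^{[k]},S^\ell E_{k,L})>h^0(\sigma_k,\cO_{\sigma_k}(\ell))\quad\text{for }\ell\gg0.
$$
\end{thm}

Thus, on every $X$ of dimension at least six, each part of Theorem \ref{thm:main1} holds if and only if $k\leq 10$. We do not determine the optimal range for $n=3,4,5$, and our positivity condition is not effective.

The proof of Theorem \ref{thm:main1} rests on extending sections from $k$ points to $k+1$ points. In Section \ref{sec:prelim}, we introduce an affine local model $W_k$ and a Koszul complex that contains the obstruction to this extension. In Section \ref{sec:disc}, we bound discrepancies on $\tX^{[k]}$ for $k\leq 11$. The main point is that a certain log canonical threshold is computed by a divisor invariant under the symmetric group. For surfaces, this threshold was studied by Scala \cite{Scala2}. In Section \ref{sec:local}, the bounds and a depth argument show that the Koszul complex is exact. Theorem \ref{thm:main1} is deduced in Section \ref{sec:global}. In Section \ref{sec:nonnormal}, we write down an explicit function of eleven points in $\C^6$, and we use a curve of genus five to show that it does not extend to twelve points. This gives Theorem \ref{thm:main2}.

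\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert schemes of points}
In this subsection, $X$ may be any smooth quasi-projective variety. Let $h\colon\tX^{[k]}\to X^{(k)}$ be the Hilbert--Chow morphism, and let $S_{k,L}$ be the descent of $L^{\boxtimes k}$ to the symmetric product $X^{(k)}$. The cycles $k\cdot x$ form the \emph{small diagonal}. We always choose the resolution to be an isomorphism over the cycles supported at $k-1$ or more points, where $X^{[k]}$ is smooth. Set
$$
\cA_{k,\ell}:=h_*S^\ell E_{k,L}\quad\text{and}\quad \cA_k:=\bigoplus_{\ell\geq0}\cA_{k,\ell},
$$
with $\cA_0=\C$ in degree zero. As in Scala's work on surfaces \cite{Scala1}, we view sections of these sheaves as functions of $k$ ordered points.

Suppose that $X=\Spec R$ and $L=\cO_X$, and write $E=E_{k,L}$. Put
$$
T_k:=\Spec_{\tX^{[k]}}\Sym E,\qquad A_k:=H^0(T_k,\cO_{T_k})=H^0(X^{(k)},\cA_k),\qquad W_k:=\Spec A_k.
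$$
A point of $T_k$ gives a subscheme $\xi$ and a linear functional on $\cO_\xi$. If $\xi=\{x_1,\ldots,x_k\}$ is reduced, then this functional is $r\mapsto\sum r(x_i)y_i$ for some $y_i\in \C$. Thus $T_k$ is birational to $(X\times\bA^1)^{(k)}$. For $r\in R$, the functions
$$
\tau(r):=\sum_{i=1}^k r(x_i)\quad\text{and}\quad\phi(r):=\sum_{i=1}^k r(x_i)y_i
$$
are regular on $T_k$. The $\tau(r)$ generate the coordinate ring of $X^{(k)}$, and the $\phi(r)$ generate $E$. So finitely many of them define a proper map from $T_k$ to an affine space, which is birational onto its image. Hence $\pi\colon T_k\to W_k$ is a resolution of singularities, and
\begin{equation}\label{eq:closure}
A_k\text{ is the integral closure of }\C[\tau(r),\phi(r)\mid r\in R]\text{ in }R^{\otimes k}[y_1,\ldots,y_k]^{\fS_k}.
\end{equation}
The ring $A_{k-1}\otimes R[y_k]$ is normal and contains all $\tau(r)$ and $\phi(r)$, so
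\begin{equation}\label{eq:incl}
A_k\subseteq A_{k-1}\otimes R[y_k].
\end{equation}
Setting $y_k=0$ gives a ring homomorphism $\partial\colon A_k\to A_{k-1}\otimes R$, which is finite by \eqref{eq:closure}. Its kernel is the ideal of a prime divisor $Z\subseteq W_k$, the image of $W_{k-1}\times X$.

The only input from the classification of finite algebras is the following theorem of Jelisiejew and Keneshlou \cite[Theorem 1.2]{JK}: \emph{for $j\leq 11$ and every $n$, the Gorenstein subschemes of $\bA^n$ of length $j$ supported at the origin form a family of dimension $(j-1)(n-1)$.}

\begin{lem}\label{lem:codim}
For $k\leq 11$, the part of $W_k$ lying over the cycles supported at exactly $s$ points has codimension at least $k-s$.
\end{lem}

\begin{proof}
Up to finitely many choices, a point of $W_k$ is determined by its cycle $\sum_{i=1}^s k_ix_i$ and the functional $\phi\colon R\to\C$. We have $\phi=\sum\phi_i$, where $\phi_i$ factors through a scheme of length $k_i$ supported at $x_i$. If $\phi_i\neq0$, the quotient of $R$ by the largest ideal contained in $\ker\phi_i$ is Gorenstein of length at most $k_i$. Thus the locus in question has dimension at most
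$$
sn+\sum_{i=1}^s\big((k_i-1)(n-1)+k_i\big)=kn+s,
$$
while $\dim W_k=kn+k$.
\end{proof}

\subsection{Secant varieties}
Let $X$ be projective, let $L$ be $(2k-1)$-very ample, and put $V:=H^0(X,L)$. Let $B^k:=\bP(E_{k,L})$ be the projective bundle over $\tX^{[k]}$. The surjection $V\otimes\cO\to E_{k,L}$ induces a birational morphism $\alpha_k\colon B^k\to\sigma_k$ (see \cite{CLPS}). Writing $\sigma_k^\nu$ for the normalization of $\sigma_k$, we have
$$
H^i(\tX^{[k]},S^\ell E_{k,L})=H^i(B^k,\cO_{B^k}(\ell))\quad\text{and}\quad H^0(X^{(k)},\cA_{k,\ell})=H^0(\sigma_k^\nu,\cO(\ell))
$$
for $\ell\geq 0$. A linear form $s\in V$ corresponds to the section $\phi(s)$ of $\cA_{k,1}$.

\subsection{Koszul complexes}
Let $U,M_0,M_1,\ldots$ be nonnegatively graded vector spaces with finite dimensional pieces. Duals, symmetric powers and exterior powers are taken in the graded sense. Suppose we are given degree preserving maps $\partial\colon M_k\to M_{k-1}\otimes U$ such that $\partial^2\colon M_k\to M_{k-2}\otimes U\otimes U$ is symmetric in the last two factors. Then $M^\vee:=\bigoplus M_k^\vee$ is a module over $\Sym U^\vee$. We call $k$ the \emph{level}. The cohomology group $H^j$ of the Koszul complex
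$$
K_k(M)\colon\quad M_k\lra M_{k-1}\otimes U\lra M_{k-2}\otimes\wedge^2U\lra\cdots
$$
is dual to the level $k$ part of $\operatorname{Tor}_j^{\Sym U^\vee}(M^\vee,\C)$.

\begin{lem}\label{lem:koszul}
If $H^1(K_i(M))=0$ for all $i\leq k$, then the minimal free cover of $M^\vee$ is an isomorphism in levels at most $k$, and $H^j(K_i(M))=0$ for $j\geq2$ and $i\leq k+1$.
\end{lem}

\begin{proof}
Let $F_\bullet$ be the minimal free resolution of $M^\vee$. By assumption, $F_1$ is generated in levels at least $k+1$. By minimality, $F_j$ is generated in levels at least $k+j$ for all $j\geq1$.
\end{proof}

The maps $\partial\colon A_k\to A_{k-1}\otimes R$ have the required symmetry, and $K_k(A)$ is a complex of finite $A_k$-modules. For arbitrary $X$ and $L$, these complexes glue to a graded complex $\cK_k$ on $X^{(k)}$. Its $j$-th term is the $\fS_j$-anti-invariant part of the direct image of $\cA_{k-j}\boxtimes\cO_{X^j}$ under $X^{(k-j)}\times X^j\to X^{(k)}$. We write
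$$
\cN_k=\bigoplus_{\ell\geq k}\cN_{k,\ell}:=\mathcal{H}^0(\cK_k)
$$
for the ideal of $\cA_k$ consisting of the functions divisible by $y_1\cdots y_k$.

Near a cycle $\sum k_ix_i$ with distinct $x_i$, the Hilbert--Chow morphism is analytically the product of the Hilbert--Chow morphisms for $k_i$ points on $\bA^n$, and the tautological bundle is the corresponding direct sum. Therefore $\cA_k$ and $\cK_k$ are locally the exterior tensor products of the $\cA_{k_i}$ and of the $\cK_{k_i}$ for $\bA^n$. We refer to this as \emph{factorization}.

\section{Discrepancies on Hilbert schemes of points}\label{sec:disc}

\noindent Throughout this section, $X=\bA^n$ with $n\geq3$, $L=\cO_X$, and $k\leq 11$. Put $d:=k-1$.

Over the locus of reduced subschemes, differentiating the coordinates of the points identifies the tangent bundle of $X^{[k]}$ with $E^{\oplus n}$, and the discriminant $(\det E)^2\to\cO$ of the trace form is an isomorphism. Let $Y\to X^{[k]}_{\sm}$ be a dominant generically finite morphism from a smooth variety. We obtain a rational map of line bundles $(\det E)^{2-n}\dashrightarrow\omega_Y$. For a prime divisor $D\subseteq Y$, let $a(D)-1$ be the order of this map along $D$, and let $2e(D)$ be the order of the discriminant. Thus $a(D)$ and $2e(D)$ are integers, and
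\begin{equation}\label{eq:canonical}
\omega_Y\cong(\det E)^{2-n}\otimes\cO_Y(\Xi),\qquad \Xi:=\sum_D(a(D)-1)D.
\end{equation}
Under a further generically finite map, both $a$ and $e$ are multiplied by the ramification index.

Let $J\subseteq\cO_{X^k}$ be the ideal generated by the determinants $\det(r_i(x_j))$ with $r_1,\ldots,r_k\in R$, as in \cite{Haiman}. If $Y$ is a birational model of $X^k$, then $\det E=J\cdot\cO_Y$, and hence
\begin{equation}\label{eq:ordered}
e(D)=\ord_DJ\quad\text{and}\quad a(D)=\big(1+\ord_DK_{Y/X^k}\big)-(n-2)\ord_DJ.
\end{equation}
In particular, the blow-up of a pairwise diagonal has $a=2$ and ramification index $2$ over $X^{[k]}$. So for $Y=\tX^{[k]}$, the divisor $\Xi$ lies over the cycles supported at no more than $k-2$ points.

\begin{prop}\label{prop:disc}
Every prime divisor $D\subseteq\tX^{[k]}$ satisfies $a(D)\geq1$. If $k\geq4$ and $D$ lies over the small diagonal, then $a(D)\geq3$.
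\end{prop}

We first translate $a(D)$ into linear algebra. Choose local coordinates $t,u_2,\ldots,u_{kn}$ on $Y$ with $D=\{t=0\}$. Let $\kappa$ be an algebraic closure of $\C(D)$, and embed $\cO_{Y,D}$ in $\Lambda:=\kappa[[t]]$ so that $u_i\in\kappa$. The $\Lambda$-algebra $\fo:=E\otimes\Lambda$ is free of rank $k$ and is generated by the coordinates of $\bA^n$. Its normalization has the form $\tfo=\prod_{i=1}^r\kappa[[t^{1/k_i}]]$. Let $\Theta$ be the free $\Lambda$-module of derivations spanned by $t\partial_t$ and the $\partial_{u_i}$. It acts on $\tfo$ and preserves every ideal of $\tfo$. Put
$$
\Theta_0:=\{\theta\in\Theta\mid\theta(\fo)\subseteq\fo\}.
$$

\begin{lem}\label{lem:length}
We have $a(D)\geq2e(D)-\len(\Theta/\Theta_0)$.
\end{lem}

\begin{proof}
Evaluating derivations on the $n$ coordinates embeds $\Theta$ as a lattice in $\fo[t^{-1}]^{\oplus n}$, and $\Theta\cap\fo^{\oplus n}=\Theta_0$. This is the identification of tangent spaces used to define $a(D)$, and $\det\Theta^\vee=\omega_Y(D)\otimes\Lambda$. Comparing the determinants of the two lattices, we find
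\[
a(D)=2e(D)+\len(\fo^{\oplus n}/\Theta_0)-\len(\Theta/\Theta_0).\qedhere
\]
\end{proof}

Set $\varepsilon_k:=5/14$ for $k\leq10$, and $\varepsilon_{11}:=3/17$. The length count in the next proof is modeled on the dimension count for equivalued affine Springer fibers in \cite{GKM}.

\begin{lem}\label{lem:invariant}
If $D$ is an $\fS_k$-invariant divisor over $X^k$ with center in the small diagonal, then $a(D)\geq\varepsilon_ke(D)$.
\end{lem}

\begin{proof}
Here $\tfo=\Lambda^k$. By invariance, the ideals of all pairwise diagonals have the same order $w>0$ along $D$. Hence $\fo\subseteq\Lambda+t^w\tfo$. Moreover, a general linear coordinate, minus its value at the first point, gives an element $x=t^w\bar x\in\fo$ such that the $k$ entries of $\bar x\in\tfo$ have distinct residues. Choose a basis $b_0=1,b_1,\ldots,b_d$ of $\tfo$ such that the $t^{w_i}b_i$ form a basis of $\fo$. We may assume that $w_0=0$ and $w\leq w_1\leq\cdots\leq w_d$. Then $e(D)=\sum w_i$.

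Let $\mathfrak g$ be the image of $\operatorname{End}_\Lambda(\tfo)$ in $\operatorname{Hom}_\Lambda(\fo,\tfo/\fo)$, and let $\mathfrak t\subseteq \mathfrak g$ be the image of the multiplications by elements of $\tfo$. Then
$$
\mathfrak g\cong\bigoplus_{0\leq i<j\leq d}\Lambda/(t^{w_j-w_i})\quad\text{and}\quad\mathfrak t\cong\tfo/\fo=\bigoplus_{j=1}^d\Lambda/(t^{w_j}).
$$
A derivation $\theta\in\Theta$ induces the same map $\fo\to\tfo/\fo$ as the endomorphism $b_i\mapsto\theta(b_i)$. Thus $\Theta/\Theta_0\subseteq \mathfrak g$. Evaluation at $1$ shows that this submodule meets $\mathfrak t$ trivially.

Since the differences of the entries of $\bar x$ are units, every $k\times k$ matrix over $\Lambda$ is the sum of a diagonal matrix and a commutator with $\bar x$. So the commutator with $x$ defines a surjection $\mathfrak g\to t^w\mathfrak g/t^w\mathfrak t$. It kills $\mathfrak t$. It also kills $\Theta/\Theta_0$, because $[\theta,x]$ is the multiplication by $\theta(x)\in t^w\tfo$. Therefore
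$$
\len(\Theta/\Theta_0)\leq\len(\mathfrak g/t^w\mathfrak g)-\len(\mathfrak t/t^w\mathfrak t)=\sum_{1\leq i<j\leq d}\min(w_j-w_i,w).
$$

By Lemma \ref{lem:length}, it suffices to bound the last sum by $\rho\sum w_i$, where $\rho:=2-\varepsilon_k$. For $z\in[0,1)$, put $q_i:=\lfloor w_i/w+z\rfloor\geq1$. The average of $q_i$ over $z$ is $w_i/w$. For $i<j$, the set of $z$ with $q_i\neq q_j$ has measure $\min(w_j-w_i,w)/w$. Hence it is enough to prove
$$
\#\{i<j\mid q_i\neq q_j\}\leq\rho\sum_{i=1}^dq_i
$$
for all positive integers $q_1,\ldots,q_d$. If the value $q$ occurs $n_q$ times, this reads
$$
\binom d2\leq\sum_{q\geq1}\sum_{j=0}^{n_q-1}(\rho q+j).
$$
The right-hand side is a sum over $d$ distinct pairs $(q,j)$. As $3/2<\rho<2$, the ten smallest values of $\rho q+j$ are, in increasing order,
$$
\rho,\quad\rho+1,\quad2\rho,\quad\rho+2,\quad2\rho+1,\quad\rho+3,\quad3\rho,\quad2\rho+2,\quad\rho+4,\quad3\rho+1.
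$$
For $d=10$ and $\rho=31/17$, their sum is $17\rho+14=45=\binom{10}2$. For $d=9$ and $\rho=23/14$, the first nine add up to $14\rho+13=36=\binom92$. Consecutive terms differ by at most $1$, so the sum of the first $d$ terms minus $\binom d2$ is concave in $d$. For $\rho=23/14$, it vanishes at $d=0$ and $d=9$, and so it is nonnegative in between.
\end{proof}

We remove the invariance by an equivariant form of the tie-breaking method of Kawamata and Shokurov.

\begin{lem}\label{lem:lct}
We have $a(D)\geq\varepsilon_ke(D)$ for all $Y$ and $D$.
\end{lem}

\begin{proof}
By \eqref{eq:ordered} and the behavior of $a$ and $e$ under generically finite maps, we have to show that the log canonical threshold $c$ of $J$ is at least $n-2+\varepsilon_k$. We use induction on $k$, the case $k=1$ being trivial. Suppose that $c<n-2+\varepsilon_k$.

By translation invariance, we may regard $J$ as an ideal on $X^k_0:=\{\sum x_i=0\}$. Away from the small diagonal, $J$ is locally the product of the analogous ideals for fewer points, in separate sets of variables. The threshold of such a product is the minimum of the thresholds of its factors. By induction, every divisor over $X_0^k$ computing $c$ is therefore centered at the origin.

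Take an equivariant projective log resolution $Y_0\to X_0^k$ of $J$, with exceptional prime divisors $D_i$ of log discrepancies $l_i$. After blowing up the strata, we may assume that distinct divisors in the same $\fS_k$-orbit are disjoint. Write $J\cdot\cO_{Y_0}=\cO(-\sum m_iD_i)$, and choose an invariant effective $\Q$-divisor $\sum f_iD_i$ whose negative is ample. After a small invariant perturbation, the maximum $\beta$ of $f_i/m_i$ over $\{i\mid l_i=cm_i\}$ is attained on a single orbit. Let $F$ be the sum of the divisors in this orbit.

For a small rational number $\eta>0$, consider
$$
G:=\sum_i\big((c-\eta\beta)m_i+\eta f_i\big)D_i.
$$
The coefficient of $D_i$ equals $l_i$ if $D_i\subseteq F$ and is smaller than $l_i$ otherwise. Thus $K_{Y_0/X^k_0}-\lfloor G\rfloor=F'-F$, where $F'$ is effective, exceptional, and has no component in common with $F$. Since $-G$ is ample, Kawamata--Viehweg vanishing shows that
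$$
H^0(X^k_0,\cO)=H^0(Y_0,\cO(F'))\lra H^0(F,\cO_F(F'))
$$
is surjective. The image is one-dimensional because $F$ maps to the origin, so $F$ is connected. Hence $F$ is a single invariant divisor computing $c$. Then $F\times X$ contradicts Lemma \ref{lem:invariant}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
Write $a=a(D)$ and $e=e(D)$. If $e=0$, then $D$ meets the locus of reduced subschemes and $a=1$. If $e>0$, then the integer $a$ is positive by Lemma \ref{lem:lct}.

Now let $d\geq3$, and let $D$ lie over the small diagonal. Then $\fo$ is local, with maximal ideal $\fm$ and residue field $\kappa$. Let $\delta:=\dim_\kappa\tfo/\fo$, and let $r$ be the number of factors of $\tfo$. Then $2e=k-r+2\delta$. Choose $x\in\fm$ with $x\tfo=\fm\tfo$, and put
$$
m:=\dim_\kappa\tfo/x\tfo\geq r,\qquad p:=m-1,\qquad q:=\dim_\kappa\fm\tfo/\fm=\delta-p.
$$
Thus $2e\geq d+p+2q$.

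We claim that $\len(\Theta/\Theta_0)\leq pq$. We may assume that $\fo\neq\tfo$, so the conductor $\fc$ lies in $\fm$. It does not lie in $x\fm$, since otherwise $x^{-1}\fc$ would be a larger ideal of $\tfo$ contained in $\fo$. As $\dim_\kappa\fm/x\fm=m$, we get $\dim_\kappa\fm/(\fm^2+\fc)\leq p$. Hence $\fo=\kappa[z_1,\ldots,z_p]+\fc$ for some $z_i\in\fm$. Since $\Theta$ preserves $\fc$ and $\fm\tfo$, the map $\theta\mapsto(\theta z_1,\ldots,\theta z_p)$ embeds $\Theta/\Theta_0$ in $(\fm\tfo/\fm)^{\oplus p}$. This proves the claim.

Suppose that $a\leq2$. Lemma \ref{lem:length} gives $pq\geq2e-2\geq d+p+2q-2$, that is, $(p-2)(q-1)\geq d$. As $p,q\geq0$ and $d\geq3$, both factors are positive. Therefore
$$
2e\geq d+4+(p-2)+2(q-1)\geq d+4+2\sqrt{2d}.
$$
If $3\leq d\leq9$, then $2e\geq12$, and Lemma \ref{lem:lct} gives $a\geq15/7$. If $d=10$, then $2e\geq23$, and the same lemma gives $a\geq69/34$. Both contradict $a\leq2$.
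\end{proof}

\section{Local structure of symmetric powers of tautological bundles}\label{sec:local}

\noindent The aim of this section is the following local statement, in which $X$ and $L$ are arbitrary.

\begin{prop}\label{prop:local}
For $k\leq11$, the following hold:
\begin{enumerate}
\item $R^ih_*S^\ell E_{k,L}=0$ for $i>0$ and $\ell\geq0$.
\item The complex $\cK_k$ is a resolution of $\cN_k$.
\end{enumerate}
\end{prop}

\begin{proof}
By factorization, we may take $X=\bA^n=\Spec R$ and $L=\cO_X$. Then (1) says that $W:=W_k$ has rational singularities. For (2), give every variable degree two, so that Lemma \ref{lem:koszul} applies to $M_k=A_k$ and $U=R$. It then suffices to prove $H^1(K_k(A))=0$ for all $k\leq11$.

By \eqref{eq:closure}, the ring $A_k$ and the complex $K_k(A)$ for $\bA^n$ are obtained from those for $\bA^{n+1}$ by taking invariants under the scaling of the last coordinate. Quotients by reductive groups preserve rational singularities \cite{Boutot}. So we may assume that $n\geq3$.

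\medskip

\noindent (1) Pull the divisor $\Xi$ of \eqref{eq:canonical} back to $T:=T_k$. Then $\omega_T\cong(\det E)^{3-n}(\Xi)$. By Proposition \ref{prop:disc} and Lemma \ref{lem:codim}, $\Xi$ is effective and $\pi$-exceptional. The line bundle $\det E$ is globally generated. Let $\Gamma$ be one quarter of a general member of $\lvert(\det E)^{4(n-3)}\rvert$, with $\Gamma=0$ if $n=3$, and put $\Delta:=\pi_*\Gamma$. Since $K_T+\Gamma-\Xi\sim_\Q0$, we have
\begin{equation}\label{eq:crepant}
K_W+\Delta\sim_\Q0\quad\text{and}\quad K_T+\Gamma-\Xi=\pi^*(K_W+\Delta).
\end{equation}
Thus $(W,\Delta)$ is klt, and $W$ has rational singularities by \cite[Theorem 5.22]{KM}.

\medskip

\noindent (2) We prove that $H:=H^1(K_k(A))$ vanishes by induction on $k$. For $k=1$, the map $R[y_1]\to R$ is onto. Let $k=2$. In $y$-degree zero, the complex is $S^2R\to R\otimes R\to\wedge^2R$. In positive $y$-degree, $A_2\to R[y_1]\otimes R$ is onto, because $R\otimes1$ generates $R\otimes R$ over the symmetric tensors.

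Let $k\geq3$, and let $P\subseteq W$ be the part of $Z$ lying over the small diagonal. It has codimension at least two. By factorization and induction, the finite $A_k$-module $H$ is supported on $P$. It is the quotient of the module of $1$-cocycles by $\cO_Z$. The cocycles lie in the domain $A_{k-1}\otimes R$, so no nonzero cocycle is supported on $P$. Also $H^1_P(\cO_W)=0$ by normality. We obtain injections
$$
H\hookrightarrow H^1_P(\cO_Z)\hookrightarrow H^2_P(\cO_W(-Z))=H^1(W\setminus P,\cO_W(-Z)).
$$

We claim that every divisor over $W$ with center in $P$ has log discrepancy greater than $2$ with respect to $(W,\Delta)$. If $k\geq4$, choose the resolution so that the preimage of the small diagonal is a divisor. By Proposition \ref{prop:disc}, each of its components has coefficient at least $2$ in $\Xi$. As $(T,\Gamma)$ is klt, the claim follows from \eqref{eq:crepant}.

If $k=3$, take $\tX^{[3]}=X^{[3]}$. The schemes supported at one point form an irreducible curvilinear locus of codimension two and a locus of codimension four. A general functional on a curvilinear scheme of length three does not factor through a scheme of length two. Hence $\pi^{-1}(P)$ has codimension at least three in the smooth variety $T$. A divisor centered there has log discrepancy at least $3$ with respect to $T$. Since $4\Gamma$ is smooth, it has log discrepancy at least $9/4$ with respect to $(T,\Gamma)$. This proves the claim.

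On a klt pair, the algebra $\bigoplus_{m\geq0}\cO_W(-mZ)$ is finitely generated for any Weil divisor $Z$ (\cite{BCHM}; see \cite[Theorem 92]{Kollar}). Its Proj is a small projective birational morphism $\nu\colon W'\to W$ such that the strict transform $Z'$ is $\Q$-Cartier and $-Z'$ is ample \cite[Lemma 6.2]{KM}. The strict transform $\Delta'$ of $\Delta$ gives a klt pair $(W',\Delta')$ with the same discrepancies as $(W,\Delta)$. By Kawamata--Viehweg vanishing for $\Q$-Cartier Weil divisors \cite[Theorem 1-2-5]{KMM}, we have $H^1(W',\cO_{W'}(-Z'))=0$. By \cite[Corollary 5.25]{KM}, the sheaf $\cO_{W'}(-Z')$ is Cohen--Macaulay.

Every subvariety of codimension two in $W'$ is the center of a divisor of log discrepancy at most $2$. Indeed, one blows it up if $W'$ is smooth at its generic point, and one takes the minimal resolution of the two-dimensional local ring otherwise. By the claim and the smallness of $\nu$, the set $P':=\nu^{-1}(P)$ thus has codimension at least three. Hence $H^2_{P'}(\cO_{W'}(-Z'))=0$, and so $H^1(W'\setminus P',\cO_{W'}(-Z'))=0$. Since $\nu_*\cO_{W'}(-Z')=\cO_W(-Z)$, the Leray spectral sequence embeds $H^1(W\setminus P,\cO_W(-Z))$ in this group. Therefore $H=0$.
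\end{proof}

\section{Cohomology of symmetric powers and projective normality}\label{sec:global}

\noindent From now on, $X$ is projective. To prove Theorem \ref{thm:main1}, we combine Proposition \ref{prop:local} with a vanishing statement that is uniform in $\ell$. As in \cite{CLPS}, a Koszul complex reduces the uniformity to finitely many degrees.

\begin{lem}\label{lem:vanishing}
For every $k\geq1$, the following hold:
\begin{enumerate}
\item For each $\ell\geq k$, there is a coherent sheaf $\cF_\ell$ on $X^{(k)}\times X^{(\ell)}$, independent of $L$ and with support finite over both factors, such that $\cN_{k,\ell}=\pr_{1,*}(\cF_\ell\otimes\pr_2^*S_{\ell,L})$.
\item If $L$ is sufficiently positive, then $H^i(X^{(k)},\cN_{k,\ell})=0$ for all $i>0$ and all $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\lambda\in\mathbb{Z}_{>0}^k$ with $\sum\lambda_i=\ell$, consider the map
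$$
\iota_\lambda\colon X^k\lra X^{(k)}\times X^{(\ell)},\qquad(x_i)\longmapsto\Big(\sum x_i,\sum\lambda_ix_i\Big).
$$
Both of its components are finite. Taking the coefficients of the monomials $y^\lambda$ embeds $\cN_{k,\ell}$ in the direct image under $\pr_1$ of $\bigoplus_\lambda\iota_{\lambda,*}\cO_{X^k}\otimes\pr_2^*S_{\ell,L}$. Let $\Spec R\subseteq X$ be an open set on which $L$ is trivialized. The ring $(R^{\otimes\ell})^{\fS_\ell}$ is spanned by the tensors $r^{\otimes\ell}$, and such a tensor acts by the substitution $y_i\mapsto r(x_i)y_i$. This substitution preserves $A_k$ by \eqref{eq:closure}. Thus $\cN_{k,\ell}$ locally defines a coherent subsheaf of $\bigoplus_\lambda\iota_{\lambda,*}\cO_{X^k}$ that does not depend on the trivialization. These subsheaves glue to $\cF_\ell$.

\medskip

\noindent (2) By (1), the group equals $H^i(X^{(\ell)},\pr_{2,*}\cF_\ell\otimes S_{\ell,L})$. So Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} settles any finite set of values of $\ell$.

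Locally on $X^{(k)}$, the graded algebra $\cA_k$ and its ideal $\cN_k$ do not depend on $L$. Hence there is an integer $\ell_0$, independent of $L$, such that for every $i$, the $i$-th local cohomology sheaf of $\cN_k$ with respect to the ideal $\cA_{k,>0}$ vanishes in degrees greater than $\ell_0-i$. If $L$ is $(k-1)$-very ample, then $V$ generates this ideal up to radical. The spectral sequence of the Koszul--\v{C}ech double complex then shows that
$$
\cdots\lra\wedge^2V\otimes\cN_{k,\ell-2}\lra V\otimes\cN_{k,\ell-1}\lra\cN_{k,\ell}\lra0
$$
is exact at $\wedge^jV\otimes\cN_{k,\ell-j}$ whenever $\ell-j>\ell_0$. Let $\ell>\ell_0+kn$. Since $\dim X^{(k)}=kn$, chasing through this complex derives the vanishing for $\cN_{k,\ell}$ from the vanishing in smaller degrees. So only the degrees $\ell\leq\ell_0+kn$ impose conditions on $L$.
\end{proof}

The next proposition gives the formula of Theorem \ref{thm:main1} for normalized secant varieties, and it includes the case $k=11$.

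\begin{prop}\label{prop:global}
Let $k\leq11$, let $L$ be sufficiently positive, and let $\ell\geq1$. Then the following hold:
\begin{enumerate}
\item Setting $y_k=0$ gives a surjection $H^0(X^{(k)},\cA_{k,\ell})\to H^0(X^{(k-1)},\cA_{k-1,\ell})$.
\item There are isomorphisms, compatible with multiplication by $V$,
$$
H^i(\tX^{[k]},S^\ell E_{k,L})\cong\bigoplus_{j=0}^{k-1}(S^jU_+)^i\otimes H^0(\sigma^\nu_{k-j},\cO(\ell)).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Put $U:=H^*(X,\cO_X)=\C\oplus U_+$ and $M_k:=H^*(X^{(k)},\cA_{k,\ell})$, so that $M_0=0$. By Proposition \ref{prop:local} (1), $M_k=H^*(\tX^{[k]},S^\ell E_{k,L})$. By the K\"unneth formula, $\partial$ induces maps $M_k\to M_{k-1}\otimes U$, and $K_k(M)$ is the first page of the hypercohomology spectral sequence of the degree $\ell$ part of $\cK_k$. By Proposition \ref{prop:local} (2), we get
$$
E_2^{p,q}=H^p(K_k(M))^q\Longrightarrow H^{p+q}(X^{(k)},\cN_{k,\ell}).
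$$

We show by induction on $k\leq 11$ that $H^1(K_k(M))=0$ and that $H^0(K_k(M))$ lies in cohomological degree zero. By the induction hypothesis and Lemma \ref{lem:koszul}, $E_2^{p,q}=0$ for $p\geq2$. So the spectral sequence degenerates at $E_2$. By Lemma \ref{lem:vanishing}, the abutment vanishes for $p+q>0$. Hence only $E_2^{0,0}$ can be nonzero, as required.

By Lemma \ref{lem:koszul}, in levels at most $11$, the module $M^\vee$ agrees with a free $\Sym U^\vee$-module on generators of cohomological degree zero. Multiplication by the variable dual to $1\in U$ is therefore injective in this range, which gives (1). Let $M^0_k\subseteq M_k$ be the part of cohomological degree zero. Freeness also shows that the multiplication map $\Sym U_+^\vee\otimes(M^0)^\vee\to M^\vee$ is bijective in this range. Its dual
$$
M_k\lra\bigoplus_{j=0}^{k-1}M^0_{k-j}\otimes S^jU_+
$$
is composed of the maps $\partial^j$ and of projections, so it commutes with multiplication by $V$. This gives (2).
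\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We first show that $\sigma_k$ is projectively normal. Let $g\in H^0(X^{(k)},\cA_{k,\ell})$ with $\ell\geq1$. Since $k+1\leq11$, Proposition \ref{prop:global} (1) provides $G\in H^0(X^{(k+1)},\cA_{k+1,\ell})$ with $G|_{y_{k+1}=0}=g$. By \eqref{eq:incl}, the coefficient of $y_{k+1}$ in $G$ is a section of $\cA_{k,\ell-1}\boxtimes L$ on $X^{(k)}\times X$. Thus we may write
$$
\frac{\partial G}{\partial y_{k+1}}\Big|_{y_{k+1}=0}=\sum_ag_a\cdot s_a(x_{k+1})\quad\text{with }g_a\in H^0(X^{(k)},\cA_{k,\ell-1})\text{ and }s_a\in V.
$$
Fix $i\leq k$, and put $x_{k+1}=x_i$. The functions $\tau(r)$ and $\phi(r)$ are then constant along each line on which only $y_i$ and $y_{k+1}$ vary and $y_i+y_{k+1}$ is fixed. By \eqref{eq:closure}, $G$ takes finitely many values on such a line, so it is constant there. Hence $\partial G/\partial y_{k+1}=\partial G/\partial y_i$ when $x_{k+1}=x_i$. Euler's identity now gives
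$$
\ell g=\sum_{i=1}^ky_i\frac{\partial g}{\partial y_i}=\sum_{i=1}^k\sum_ag_a\cdot s_a(x_i)y_i=\sum_ag_a\cdot\phi(s_a).
$$
By induction on $\ell$, the normal ring $\bigoplus_{\ell\geq0}H^0(\sigma_k^\nu,\cO(\ell))$ is generated by $V$. So it is the homogeneous coordinate ring of $\sigma_k$, and $\sigma_k$ is projectively normal. The same holds for all $\sigma_{k-j}$, and assertion (1) follows from Proposition \ref{prop:global} (2).

Passing to the sheaves associated with the graded $\Sym V$-modules in Proposition \ref{prop:global} (2), we obtain
\begin{equation}\label{eq:direct}
R^q\alpha_{k,*}\cO_{B^k}\cong\bigoplus_{j=0}^{k-1}(S^jU_+)^q\otimes\cO_{\sigma_{k-j}}.
\end{equation}
We also see that the edge maps $H^q(B^k,\cO_{B^k}(\ell))\to H^0(\sigma_k,R^q\alpha_{k,*}\cO_{B^k}(\ell))$ are bijective for $\ell\geq1$. For $q>0$, only terms with $j\geq1$ occur in \eqref{eq:direct}. By induction on $k$, the Leray spectral sequence of $\cO_{B^k}(\ell)$ thus has $E_2^{p,q}=0$ for $p,q>0$. The surjectivity of the edge maps shows that it degenerates, and their injectivity shows that $H^p(\sigma_k,\cO_{\sigma_k}(\ell))=E_2^{p,0}=0$ for $p>0$. This completes the proof of (2).
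\end{proof}

\begin{rem}
If $X$ is a surface with $H^1(X,\cO_X)=0$, then \eqref{eq:direct} is the formula predicted in \cite[Remark 3.2]{CP1}, here for $k\leq10$.
\end{rem}

\section{Non-normality of secant varieties}\label{sec:nonnormal}

\noindent In this section, we construct the function that yields Theorem \ref{thm:main2}. We use the classical relation between Gale duality and canonical curves (see \cite{EP}), which Stevens applied to the smoothability of curve singularities (see \cite{Stevens}).

\subsection{A function of eleven points}
Suppose that $x_1,\ldots,x_m\in\C^6$ are such that the vectors $z_i:=(1,x_i)$ span $\C^7$. A \emph{Gale dual} is a spanning sequence $p_1,\ldots,p_m\in\C^{m-7}$ with $\sum z_i\otimes p_i=0$. Complementary minors are then proportional: there is a constant $c\neq0$ such that
\begin{equation}\label{eq:gale}
\det(z_i)_{i\in I}=c\cdot\operatorname{sgn}(I,I^c)\det(p_j)_{j\in I^c}\quad\text{for all $I$ with }\lvert I\rvert=7.
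\end{equation}
Take $m=11$. The squares $p_j^2$ lie in the ten-dimensional space $S^2\C^4$, and we define
$$
f_i:=(-1)^ic^5\det(p_j^2)_{j\neq i}\qquad(1\leq i\leq11).
$$
The determinant is an $\mathrm{SL}_4$-invariant of degree $20$, hence a form of degree five in the maximal minors of $(p_j)$. By \eqref{eq:gale}, $f_i$ is a homogeneous polynomial of degree $30$ in $x_1,\ldots,x_{11}$. A permutation of the points multiplies $c$ by its sign. It follows that the $f_i$ are permuted without signs. In other words,
$$
f_i=f(x_i;x_1,\ldots,\widehat{x_i},\ldots,x_{11})
$$
for one polynomial $f$ that is symmetric in its last ten arguments. For $n\geq6$, we regard $f$ as a function of points of $\bA^n$ through the first six coordinates.

\begin{lem}\label{lem:regular}
For $X=\bA^n$ with $n\geq6$, the function $g:=y_1\cdots y_{11}\sum_{i=1}^{11}f_iy_i$ belongs to $A_{11}$.
\end{lem}

\begin{proof}
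The function $g$ is symmetric, so it is regular on $T_{11}$ over the reduced subschemes. By Lemma \ref{lem:codim} and the normality of $W_{11}$, it remains to check that it has no pole along the divisor of subschemes with one double point. We may do this after ordering the points and blowing up the diagonal $x_1=x_2$. If $t$ is a local equation of the exceptional divisor, then $y_1+y_2,\,ty_1,\,y_3,\ldots,y_{11}$ are coordinates on the fibers of $T_{11}$. Thus $y_1$ and $y_2$ have simple poles.

At a general point of the diagonal, the relation $z_1-z_2=0$ gives a nonzero linear form on $\C^4$ vanishing at $p_3,\ldots,p_{11}$. So the squares of these nine vectors span a space of dimension at most six. The matrix defining $f_i$ therefore has corank at least two if $i\geq3$, and at least three if $i=1,2$. Hence $f_i$ vanishes along the diagonal to at least these orders, which cancels the poles.
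\end{proof}

\begin{lem}\label{lem:noext}
There is no symmetric polynomial or power series $G$ on $(\C^6)^{12}$ such that
$$
G(x_1,x_1,x_2,\ldots,x_{11})=f(x_1;x_2,\ldots,x_{11}).
$$
\end{lem}

\begin{proof}
Suppose that $G$ exists. We may take it homogeneous of degree $30$.

Let $C\subseteq\bP^4$ be a smooth complete intersection of three quadrics $Q_1,Q_2,Q_3$. It is a curve of genus five, embedded by a basis $\omega=(\omega_1,\ldots,\omega_5)$ of $H^0(C,\omega_C)$. The annihilator $\Pi\subseteq S^2\C^5$ of the quadrics is the twelve-dimensional dual of $H^0(C,\omega_C^2)$. Let $\mathcal L$ be a general line bundle of degree $12$ on $C$. It is very ample with eight independent sections, and $H^0(C,\omega_C^2\otimes\mathcal L^{-1})=0$ because this bundle is general of degree four. A general pencil in $\lvert\mathcal L\rvert$ gives a map $u\colon C\to\bP^1$ of degree $12$, simply branched over $32$ distinct finite values. Choose a basis $1,u,x^{(1)},\ldots,x^{(6)}$ of $H^0(C,\cO_C(u^*\infty))$, and put
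$$
x:=(x^{(1)},\ldots,x^{(6)})\quad\text{and}\quad p:=\omega/du.
$$

Let $P_1,\ldots,P_{12}$ be an unramified fiber over a finite value $u_0$, and put $x_i:=x(P_i)$ and $p_i:=p(P_i)$. The $z_i$ span $\C^7$, as the only sections vanishing on the fiber are the multiples of $u-u_0$. The $p_i$ span $\C^5$, as $\deg\omega_C<12$. The residue theorem for $\omega/(u-u_0)$ and $x\otimes\omega/(u-u_0)$ shows that $(p_i)$ is a Gale dual of $(x_i)$. With $c$ as in \eqref{eq:gale} and a fixed volume form on $\Pi$, set
$$
\Phi:=c^5\det\nolimits_\Pi(p_1^2,\ldots,p_{12}^2)\quad\text{and}\quad\Psi:=G(x_1,\ldots,x_{12}).
$$
Both are symmetric in the $P_i$, so they are rational functions of $u$. Since $x$ has only simple poles over infinity, $\Psi$ is a polynomial of degree at most $30$. No nonzero quadratic differential vanishes on a fiber, so $\Phi$ is regular and nonzero at every finite value that is not a branch value. As $u\to\infty$, the vectors $u^2p_i$ converge to a spanning sequence, and the minors of $(z_i)$ are $O(u^6)$. Hence $c=O(u^{16})$ and $\Phi=O(u^{80-48})=O(u^{32})$.

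We claim that there is a constant $\gamma\neq0$ such that
\begin{equation}\label{eq:identity}
f(x_2;x_3,\ldots,x_{12})=\gamma\,c^5\det\nolimits_\Pi\big(p_1^2,(p_1^2)',p_3^2,\ldots,p_{12}^2\big),
\end{equation}
where the prime denotes $d/du$. Complete $p_1,p_1'$ to a basis $p_1,p_1',v_1,v_2,v_3$ of determinant one. The images of $p_2,\ldots,p_{12}$ in $\C^5/\C p_1\cong\C^4$ form a Gale dual of $x_2,\ldots,x_{12}$, with constant $-c$. Thus, up to a fixed sign, the left-hand side of \eqref{eq:identity} is
$$
c^5\det\nolimits_{S^2\C^5}\big(p_1^2,\,p_1p_1',\,p_3^2,\ldots,p_{12}^2,\,p_1v_1,\,p_1v_2,\,p_1v_3\big).
$$
The first twelve vectors lie in $\Pi$. So, up to a fixed nonzero factor, this determinant is the product of the determinant in \eqref{eq:identity} and $\det(Q_a(p_1,v_b))_{1\leq a,b\leq3}$. The last factor does not depend on the choice of the $v_b$, since $Q_a(p_1,\cdot)$ kills $p_1$ and $p_1'$. It is also unchanged if $u$ is replaced by another local coordinate: then $p_1$ is multiplied by some $\lambda$, and $p_1\wedge p_1'$ is multiplied by $\lambda^3$. Hence it is a regular function of $P_1\in C$, and so it is constant. It is nonzero because $C$ is a smooth complete intersection. This proves \eqref{eq:identity}.

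Now let $b$ be a branch value. Write $u=b+s^2$ near the ramification point, and let $P_1$ and $P_2$ correspond to $s$ and $-s$. We have $p^2=s^{-2}q(s)$ for a holomorphic function $q$ with values in $\Pi$. With $\zeta:=q(0)\wedge\frac{dq}{ds}(0)$, we compute
$$
p_1^2\wedge p_2^2=-2s^{-3}(\zeta+O(s))\quad\text{and}\quad p_1^2\wedge(p_1^2)'=\tfrac12s^{-5}(\zeta+O(s)).
$$
At $s=0$, we have $\zeta\wedge p_3^2\wedge\cdots\wedge p_{12}^2\neq0$, since no nonzero quadratic differential vanishes on the divisor $u^*b$. Then \eqref{eq:identity} gives
$$
\frac{\gamma\,\Phi(u)}{u-b}=-4f(x_2;x_3,\ldots,x_{12})\,(1+O(s)).
$$
By the assumption on $G$, the right-hand side tends to $-4\Psi(b)$. So $\Phi(b)=0$ and $\gamma\Phi'(b)+4\Psi(b)=0$ for each of the $32$ branch values. It follows that $\Phi$ is a polynomial of degree exactly $32$. But then $\gamma\Phi'+4\Psi$ has degree exactly $31$ and has $32$ roots, a contradiction.
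\end{proof}

\subsection{Sections on the normalization}
It remains to turn $g$ into global sections of all large degrees.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Consider the finite map $\iota\colon X\times X^{(k-1)}\to X^{(k+1)}$ given by $(x,\xi)\mapsto2x+\xi$. Let $\mathcal G:=\pr_{2,*}\cF_{k+1}$, with $\cF_{k+1}$ as in Lemma \ref{lem:vanishing}. Taking the coefficient of $y_1^2y_2\cdots y_k$ embeds $\mathcal G$ in $\iota_*\cO_{X\times X^{(k-1)}}$.

Choose distinct points $x,x_{12},\ldots,x_k\in X$ and local coordinates at $x$, and put $\eta:=12x+x_{12}+\cdots+x_k$. By Lemma \ref{lem:regular} and factorization, $g\cdot y_{12}\cdots y_k$ is an analytic germ of $\cN_{k,k+1}$ at $11x+x_{12}+\cdots+x_k$. So $f$ lies in the analytic stalk of $\mathcal G$ at $\eta$. By Lemma \ref{lem:noext}, $\mathcal G_\eta$ is not contained in the image of $\cO_{X^{(k+1)},\eta}$. For $L$ sufficiently positive, $\mathcal G\otimes S_{k+1,L}$ is globally generated. Hence there is a section
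$$
F\in H^0(X^{(k+1)},\mathcal G\otimes S_{k+1,L})=H^0(X^{(k)},\cN_{k,k+1})\subseteq H^0(\sigma_k^\nu,\cO(k+1))
$$
whose germ at $\eta$ is not in this image.

Choose $s\in V$ vanishing at no point of $\eta$, and use it to trivialize $L$ on $\{s\neq0\}=\Spec R$. Let $A'\subseteq A_k$ be the subalgebra generated by the $\phi(r)$ with $r\in R$. In a product of $k+1$ elements $\phi(r)$, the coefficient of $y_1^2y_2\cdots y_k$ is the pullback under $\iota$ of a symmetric function. Thus $F\notin A'$.

The operators
$$
\mathsf e:=\sum y_i=\phi(s),\qquad\mathsf h:=2\sum y_i\partial_{y_i},\qquad\mathsf f:=-\sum y_i\partial_{y_i}^2
$$
form an $\mathfrak{sl}_2$-triple acting on $R^{\otimes k}[y_1,\ldots,y_k]$. They preserve $A'$, since
$$
\mathsf f\big(\phi(r_1)\cdots\phi(r_\ell)\big)=-2\sum_{a<b}\phi(r_ar_b)\prod_{j\neq a,b}\phi(r_j).
$$
The quotient by $A'$ has no negative weights, so $\mathsf e$ is injective on its vectors of positive weight. Hence $\phi(s)^mF\notin A'$ for all $m\geq0$. Consequently, $S^\ell V\to H^0(\sigma_k^\nu,\cO(\ell))$ is not surjective for any $\ell\geq k+1$. For $\ell\gg0$, its image is $H^0(\sigma_k,\cO_{\sigma_k}(\ell))$. This gives the strict inequality, and it shows that $\sigma_k$ is not normal.
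\end{proof}

\end{document}
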